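\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
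\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}

\begin{document}

\title{\Large\bf Deformations of the tangent bundle of the hyperk\"ahler manifolds of Beauville and O'Grady}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold of dimension at least four, in one of the deformation types found by Beauville and O'Grady. We determine the deformation space of its tangent bundle. In the types $K3^{[n]}$, $\OG6$ and $\OG10$, the tangent bundle is infinitesimally rigid. This answers the question left open by Gavran's theorem for $K3^{[2]}$. In the generalized Kummer types, the first-order deformations form a space of dimension four, and the deformation space is a fat point of length five. Both results come from the vanishing of $H^1(X,\Sym^2\Omega_X)$, which we prove by restricting to the exceptional divisor of a crepant resolution.
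\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Overview}

\subsection{Results}
Stable bundles on hyperk\"ahler manifolds of higher dimension are hard to construct. The tangent bundle is always available, and one may try to obtain others by deforming it. On a K3 surface this succeeds, and the resulting family has dimension $90$. In higher dimension the question arose in work of Charles \cite{Ch} on the Lefschetz standard conjecture.

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\si$. Beauville \cite{Be} constructed two series of dimension $2n$: the Hilbert schemes of $n$ points on K3 surfaces and the generalized Kummer varieties. O'Grady \cite{OG1, OG2} found two further examples, of dimensions $10$ and $6$. Their deformations are said to be of type $K3^{[n]}$, $\Kum_n$, $\OG10$ and $\OG6$ respectively.

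In this article, we describe the deformations of $T_X$ in all of these types. The form $\si$ identifies $\End(T_X)$ with $\Omega_X\otimes\Omega_X$, so that
\begin{equation}\label{split}
\Ext^1(T_X,T_X)=H^1(X,\Sym^2\Omega_X)\oplus H^{2,1}(X).
\end{equation}
The second summand is known from Hodge theory. Our main theorem concerns the first.

\begin{theorem}\label{main}
Let $X$ be of type $K3^{[n]}$ or $\Kum_n$ with $n\geq 2$, or of type $\OG6$ or $\OG10$. Then
$$H^1(X,\Sym^2\Omega_X)=0.$$
\end{theorem}

The third Betti number is zero in the types $K3^{[n]}$, $\OG6$ and $\OG10$ (\cite{GS, MRS, dCRS}). Therefore \eqref{split} gives:

\begin{theorem}\label{rigid}
If $X$ is of type $K3^{[n]}$ with $n\geq 2$, $\OG6$ or $\OG10$, then $\Ext^1(T_X,T_X)=0$.
\end{theorem}

In the type $\Kum_n$ with $n\geq2$, we have $b_3=8$ and $h^{2,1}=4$ (\cite{GS}). Here first-order deformations exist, but they are as obstructed as they can be.

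\begin{theorem}\label{fat}
If $X$ is of type $\Kum_n$ with $n\geq 2$, then the local ring of the Kuranishi space of $T_X$ is
$$\bC[x_1,x_2,x_3,x_4]/(x_1,x_2,x_3,x_4)^2.$$
\end{theorem}

Thus, for every $X$ as in Theorem \ref{main}, the tangent bundle has no nontrivial small deformation over a reduced base. When $X$ is projective, $T_X$ is an isolated point of the moduli space of stable sheaves. That point has length five in the Kummer types and length one in the others.

\subsection{Relation to earlier work}
Gavran \cite{Ga} proved Theorem \ref{rigid} for the type $K3^{[2]}$ and left the case $n>2$ open. Bottini \cite{Bo} showed that the tangent bundle of a generalized Kummer fourfold has obstructed first-order deformations. Both theorems concern dimension four, and we recover them. Our Lemma \ref{one square} is Bottini's argument, carried out for all $n$.

We rely on Verbitsky's Hodge theory for hyperholomorphic bundles \cite{V1}. Computing low-degree cohomology of a Hilbert scheme on the locus where at most two points collide is a method of Beauville \cite{Be}; see \cite{F} for the related computation of $H^1(X,T_X)$. Deformations of the tangent bundle of a Calabi--Yau manifold were studied through rational curves by Huybrechts \cite{H}.

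Two steps are specific to this paper. For Beauville's series, we compare $\Sym^2\Omega_X$ with its counterpart on the symmetric product orbifold by means of two elementary modifications. For O'Grady's manifolds, we use the fact that $H^1(X,\Sym^2\Omega_X)$ carries a nondegenerate pairing, and we show that the pairing is zero by evaluating it on a ruled hypersurface.

\subsection{Outline of the paper}
Section \ref{s:1} contains the facts on tensor bundles that we need. It reduces all three theorems to one manifold in each deformation type.

In Section \ref{s:2}, we filter $\Sym^2\Omega_X$ along a ruled hypersurface and derive a vanishing criterion.

Section \ref{s:3} proves Theorem \ref{main} for Hilbert schemes and generalized Kummer varieties, and Section \ref{s:4} proves it for O'Grady's manifolds.

In Section \ref{s:5}, we study the Yoneda square and prove Theorem \ref{fat}.

\subsection{Notation and convention}
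\begin{enumerate}
\item We work with complex manifolds and analytic sheaves. For a complex manifold $Y$, we put $\cS_Y=\Sym^2\Omega_Y$.

\item $X$ is a hyperk\"ahler manifold of dimension $2n$. We write $\cS=\cS_X$, and $\pi$ for the skew form on $\Omega_X$ inverse to $\si$. The bundle $\cS$ has the nondegenerate symmetric form
$$\beta(ab,cd)=\pi(a,c)\pi(b,d)+\pi(a,d)\pi(b,c).$$

\item $\bP(V)$ is the bundle of lines in $V$, and $\End_0(V)$ is the bundle of traceless endomorphisms.

\item The \emph{extension theorem} is the following result of Scheja \cite{Sc}. Let $V$ be a vector bundle on a complex manifold $Y$, and let $Y'\subset Y$ be a closed analytic subset of codimension at least $c$. Then
$$H^i(Y,V)\to H^i(Y\setminus Y',V)$$
is bijective for $i\leq c-2$ and injective for $i=c-1$.
\end{enumerate}

\section{Tensor bundles on hyperk\"ahler manifolds}\label{s:1}

\subsection{Harmonic forms}
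A K\"ahler class on $X$ determines a Ricci-flat metric with holonomy $\mathrm{Sp}(n)$. The complexified cotangent bundle then has the form $E\otimes H$. Here $E$ is associated to the standard representation of $\mathrm{Sp}(n)$, and $H=\bC^2$ is trivial. There is a unitary basis $(h,h')$ of $H$ with
$$\Lambda^{1,0}=E\otimes h,\qquad \Lambda^{0,1}=E\otimes h'.$$

For $u\in\mathrm{SU}(H)$, the basis $(uh,uh')$ defines another complex structure $X_u$ in the twistor family. Its symplectic form is $u\si$. We use the basis to identify both $\Lambda^{1,0}$ and $\Lambda^{0,1}$ of $X_u$ with $E$. A tensor bundle on $X_u$ thereby becomes a tensor bundle $V$ built from $E$, and its $(0,q)$-forms become sections of $V\otimes\Lambda^qE$.

\begin{prop}[\cite{V1}]\label{harmonic}
The space of $\bar\partial$-harmonic sections of $V\otimes\Lambda^qE$ is independent of $u$. Moreover, multiplication by $\bar\si^{n-1}$ is an isomorphism
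$$H^1(X,V)\to H^{2n-1}(X,V).$$
\end{prop}
\begin{proof}
We recall the reason. The operator $\sqrt2(\bar\partial+\bar\partial^*)$ is the Dirac operator twisted by $V$. By the Lichnerowicz formula, its square is $\nabla^*\nabla$ plus Clifford multiplication by the curvature of $V$. The two-forms in this curvature lie in $\mathfrak{sp}(n)$, and their Clifford action on $\Lambda^\bullet E$ is a fixed multiple of the natural action. So the Laplacian is independent of $u$. It also commutes with multiplication by the invariant parallel section of $\Lambda^2E$, which corresponds to $\bar\si$. The $(n-1)$-st power of that section maps $E$ isomorphically onto $\Lambda^{2n-1}E$.
\end{proof}

\begin{cor}\label{pairing}
Cup product followed by $\beta$ is a nondegenerate skew-symmetric pairing
$$\beta: H^1(X,\cS)\times H^1(X,\cS)\to H^2(X,\cO_X)=\bC\bar\si.$$
\end{cor}
\begin{proof}
The pairing is skew because $\beta$ is symmetric and the classes have odd degree. If $\xi\neq0$, then $\xi\bar\si^{n-1}\neq0$ by Proposition \ref{harmonic}. Serre duality gives $\xi'$ with $\beta(\xi',\xi)\bar\si^{n-1}\neq0$.
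\end{proof}

\subsection{Twistor deformations}
View $H^{2,1}(X)$ inside $\Ext^1(T_X,T_X)$ by \eqref{split}. Polarizing the Yoneda square gives a linear map
\begin{equation}\label{mu}
\mu_X:\Sym^2H^{2,1}(X)\to\Ext^2(T_X,T_X).
\end{equation}
We regard its kernel $K(X)$ as a subspace of $\Sym^2H^3(X,\bC)$.

Let $\fg=\Lambda^2H^2(X,\bR)$ be the orthogonal Lie algebra of the Beauville--Bogomolov form. Put $e_1=\mathrm{Re}\,\si$ and $e_2=\mathrm{Im}\,\si$. By Verbitsky \cite{V2} and Looijenga--Lunts \cite{LL}, $\fg$ acts on each $H^k(X,\bR)$, and the action is constant under deformation. For a K\"ahler class $\omega$, the subalgebra $\Lambda^2\langle e_1,e_2,\omega\rangle$ acts as $\mathfrak{su}(H)$ does on the harmonic forms of the corresponding metric. In particular, a multiple of $e_1\wedge e_2$ acts on $H^{p,q}$ by $i(p-q)$.

\begin{prop}\label{twistor}
The dimensions of $H^1(X,\cS)$ and $K(X)$ depend only on the deformation type of $X$. The subspace $K(X)$ is stable under $\Lambda^2H^{1,1}(X,\bR)\subset\fg$.
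\end{prop}
\begin{proof}
First fix a metric. Yoneda products are computed by multiplying harmonic representatives and projecting onto harmonic forms. Hence Proposition \ref{harmonic} gives
\begin{equation}\label{one line}
h^1(X_u,\cS_{X_u})=h^1(X,\cS),\qquad K(X_u)=uK(X).
\end{equation}

Let $\Gamma$ be a small connected open neighbourhood of the identity in a Lie group with Lie algebra $\fg$. By the local Torelli theorem, each $\gamma\in\Gamma$ determines a member $X_\gamma$ of the universal deformation of $X$, with period $\gamma\si$. Every sufficiently small deformation arises in this way. Choose K\"ahler classes $\omega_1,\ldots,\omega_r$ forming a basis of $H^{1,1}(X,\bR)$. After shrinking $\Gamma$, each $\gamma\omega_j$ is a K\"ahler class on $X_\gamma$.

Consider the function
$$\gamma\longmapsto\bigl(h^1(X_\gamma,\cS_{X_\gamma}),\ \gamma^{-1}K(X_\gamma)\bigr).$$
For $v=e_i\wedge\omega_j$, we have $\gamma\exp(tv)=\exp(t\,\gamma e_i\wedge\gamma\omega_j)\gamma$. For small $t$, the manifold $X_{\gamma\exp(tv)}$ is therefore a twistor deformation of $(X_\gamma,\gamma\omega_j)$, again by local Torelli. By \eqref{one line}, the function is constant along the integral curves of the left-invariant vector field $v$.

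The elements $e_i\wedge\omega_j$ generate $\fg$, since their brackets give $\omega_j\wedge\omega_k$ and $e_1\wedge e_2$. By the Chow--Rashevskii theorem, any two points of $\Gamma$ are joined by a chain of such integral curves. So the function is constant. This proves the first assertion. The second follows by taking $\gamma$ in $\exp\Lambda^2H^{1,1}(X,\bR)$, in which case $X_\gamma=X$.
\end{proof}

\section{Ruled hypersurfaces}\label{s:2}
Throughout this section, $D\subset X$ is a locally closed smooth hypersurface, and $p:D\to\Si$ is a $\bP^1$-bundle over a complex manifold. We do not assume that $\Si$ is compact. Let $T_p$ be the relative tangent bundle, $\omega_p$ its dual, and
$$\cA=p_*T_p.$$
This is a bundle of Lie algebras of type $\mathfrak{sl}_2$, so it is self-dual. If $D=\bP(\cN)$, then $\cA=\End_0(\cN)$.

\subsection{A filtration}
Since $\omega_p\otimes p^*\Omega_\Si$ has no sections, the form $\si|_D$ is pulled back from $\Si$. Its kernel has rank one, and so equals $T_p$. Thus
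\begin{equation}\label{tau}
\si|_D=p^*\tau
\end{equation}
for a symplectic form $\tau$ on $\Si$.

Consider the filtration
$$V_1\subset V_0\subset V_{-1}=\Omega_X|_D,$$
where $V_1$ is the conormal bundle and $V_0$ is the annihilator of $T_p$. As $T_p$ is the $\si$-orthogonal of $T_D$, the bundle $V_0$ is the $\pi$-orthogonal of $V_1$. It follows that
$$V_1\cong T_p,\qquad V_0/V_1=p^*\Omega_\Si,\qquad V_{-1}/V_0=\omega_p.$$
Filter $\cS|_D$ by $F_k=\sum_{i+j\geq k}V_iV_j$. We have $\pi(V_i,V_j)=0$ for $i+j>0$, and hence
\begin{equation}\label{isotropic}
\beta(F_1,F_1)=0.
\end{equation}
The middle graded piece is
\begin{equation}\label{levi}
F_0/F_1\cong p^*(\cS_\Si\oplus\cO_\Si).
\end{equation}
The quotient $\cQ=\cS|_D/F_0$ fits into an exact sequence
$$0\to\omega_p\otimes p^*\Omega_\Si\to\cQ\to\omega_p^{2}\to0.$$

\begin{lemma}\label{Q}
There is a natural exact sequence
$$0\to H^0(\Si,\Omega_\Si)\to H^1(D,\cQ)\to H^0(\Si,\cA).$$
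\end{lemma}
\begin{proof}
We have $p_*\omega_p=p_*\omega_p^2=0$. Relative duality gives $R^1p_*\omega_p=\cO_\Si$ and $R^1p_*\omega_p^2=\cA^\vee\cong\cA$. Now apply the Leray spectral sequence.
\end{proof}

\subsection{A vanishing criterion}

\begin{prop}\label{criterion}
Suppose that
\begin{enumerate}
\item[(a)] $H^0(\Si,\Omega_\Si)=H^0(\Si,\cA)=0$;
\item[(b)] $H^1(\Si,\cO_\Si)=H^1(\Si,\cS_\Si)=0$;
\item[(c)] the class of $\bar\tau$ in $H^2(\Si,\cO_\Si)$ is nonzero.
\end{enumerate}
Then $H^1(X,\cS)=0$.
\end{prop}
\begin{proof}
By (a) and Lemma \ref{Q}, $H^1(D,\cQ)=0$. By (b) and \eqref{levi}, $H^1(D,F_0/F_1)=0$. Hence $H^1(D,F_1)\to H^1(D,\cS|_D)$ is surjective. In view of \eqref{isotropic}, the class $\beta(\xi,\xi')$ restricts to zero in $H^2(D,\cO_D)$ for all $\xi,\xi'\in H^1(X,\cS)$.

On the other hand, $H^2(D,\cO_D)=H^2(\Si,\cO_\Si)$. By \eqref{tau} and (c), the restriction of $\bar\si$ to this group is nonzero. So $\beta(\xi,\xi')=0$, and Corollary \ref{pairing} finishes the proof.
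\end{proof}

\section{Symmetric products and their resolutions}\label{s:3}

\subsection{Set-up}\label{setup}
Fix $n\geq2$. We treat two cases together.
\begin{enumerate}
\item[(H)] $S$ is a projective K3 surface, $m=n$, $P=S^m$, and $X=S^{[n]}$ is the Hilbert scheme.
\item[(K)] $S$ is an abelian surface, $m=n+1$, $P\subset S^m$ is the kernel of the sum map, and $X\subset S^{[m]}$ is the generalized Kummer variety.
\end{enumerate}
The group $G=\fS_m$ acts on $P$, and the Hilbert--Chow morphism $X\to P/G$ is a crepant resolution. Write $\pr_i:P\to S$ for the projections.

Let $P^\circ\subset P$ be the set of points with at least $m-1$ distinct coordinates. Its complement has codimension at least $4$. Let $X^\circ\subset X$ be the preimage of $P^\circ/G$. Its complement has codimension at least $2$. The diagonals are smooth and disjoint in $P^\circ$. If $b:B\to P^\circ$ is their blow-up, then $X^\circ=B/G$ (\cite{Be}). Denote the quotient map by $q:B\to X^\circ$.

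Let $\bar Z\subset P$ be the diagonal $\pr_1=\pr_2$, and put $Z=\bar Z\cap P^\circ$. In both cases $\bar Z\cong S^{n-1}$, with $\pr_1$ as the first projection. The set $\bar Z\setminus Z$ has codimension at least $2$ in $\bar Z$. We identify the normal bundle of $\bar Z$ with the subbundle
$$N=\{(v,-v,0,\ldots,0)\}\subset T_P|_{\bar Z},\qquad N\cong\pr_1^*T_S.$$
The group $G'=\fS_{m-2}$ acts freely on $Z$. The exceptional divisor of $X^\circ$ is the ruled hypersurface
$$p:D=\bP(N|_Z)/G'\longrightarrow\Si=Z/G'.$$

\subsection{Comparison with the orbifold}
Restricting a quadratic form to $N$ defines maps
$$r_i:H^i(P,\cS_P)^G\to H^i(Z,\Sym^2N^\vee)^{G'}.$$

\begin{lemma}\label{r}
The map $r_0$ is surjective and the map $r_1$ is injective.
\end{lemma}
\begin{proof}
For $\alpha\in H^i(S,\cS_S)$, we have
\begin{equation}\label{twice}
r_i\Bigl(\sum_{j=1}^m\pr_j^*\alpha\Bigr)=2\,\pr_1^*\alpha.
\end{equation}
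By the K\"unneth formula and the extension theorem, the map
$$\pr_1^*:H^i(S,\cS_S)\to H^i(Z,\Sym^2N^\vee)$$
is bijective for $i=0$ and injective for $i=1$. So it suffices to show that every class in $H^1(P,\cS_P)^G$ has the form $\sum_j\pr_j^*\alpha$.

In case (H), the bundle $\cS_P$ is the sum of the bundles $\pr_j^*\cS_S$ and $\pr_j^*\Omega_S\otimes\pr_k^*\Omega_S$, $j<k$. Since $H^0(S,\Omega_S)=H^1(S,\cO_S)=0$, the K\"unneth formula gives
$$H^1(P,\cS_P)=\bigoplus_j\pr_j^*H^1(S,\cS_S).$$
The claim follows.

In case (K), put $W=H^0(S,\Omega_S)$, and let $\fh\subset\bC^m$ be the space of vectors with sum zero. Then
$$H^1(P,\cS_P)=\Sym^2(W\otimes\fh^\vee)\otimes H^1(S,\cO_S)\otimes\fh^\vee.$$
The $G$-invariant trilinear forms on $\bC^m$ are spanned by $\sum_jx_jy_jz_j$ and by forms having $\sum x_j$, $\sum y_j$ or $\sum z_j$ as a factor. Only the first survives on $\fh$, and it is symmetric. The invariant classes are therefore the sums $\sum_j\pr_j^*\alpha$ with $\alpha\in\Sym^2W\otimes H^1(S,\cO_S)$.
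\end{proof}

\begin{prop}\label{injection}
In both cases, the restriction map $H^1(X^\circ,\cS)\to H^1(D,\cQ)$ is injective. Hence so is $H^1(X,\cS)\to H^1(D,\cQ)$.
\end{prop}
\begin{proof}
Define two sheaves on $X^\circ$ by
$$\cS_0=\ker(\cS\to\cQ),\qquad \cS'=(q_*b^*\cS_P)^G.$$
Both agree with $\cS$ away from $D$. We compare them along $D$.

Near a point of $Z$, choose coordinates $x,y,z_1,\ldots,z_{2n-2}$ in which the transposition $(12)$ changes the signs of $x,y$ and fixes the $z_j$. A chart of $B$ is given by $x=s$, $y=su$. The corresponding chart of $X^\circ$ has coordinates $t=s^2$, $u$, $z_j$. In it, $D=\{t=0\}$ and $p$ is the projection to the $z_j$. The bundle $V_1$ is spanned by $dt$, and $V_0$ by $dt$ and the $dz_j$. So $\cS_0$ has the basis
\begin{equation}\label{basis0}
dt^2,\quad dt\,du,\quad dt\,dz_j,\quad dz_j\,dz_k,\quad t\,du\,dz_j,\quad t\,du^2.
\end{equation}

The bundle $b^*\Omega_P$ has the basis $dx=ds$, $dy-u\,dx=s\,du$, $dz_j$. Taking invariants of its symmetric square under $s\mapsto-s$, we obtain the basis
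\begin{equation}\label{basis1}
ds^2,\quad s\,ds\,du,\quad s\,ds\,dz_j,\quad dz_j\,dz_k,\quad s^2du\,dz_j,\quad s^2du^2
\end{equation}
of $\cS'$. Up to constant factors, \eqref{basis0} and \eqref{basis1} differ only in the first entry, where $ds^2=dt^2/4t$. Thus $\cS_0\subset\cS'$ consists of the sections whose $ds^2$-coefficient vanishes on $D$.

That coefficient is the value of the quadratic form on $\partial_x+u\partial_y$, a generator of the tautological line in $N$. Hence $\cS'/\cS_0$ is the descent to $D$ of $\cO_{\bP(N)}(2)$, and
$$H^i(X^\circ,\cS'/\cS_0)=H^i(Z,\Sym^2N^\vee)^{G'}.$$
Also, $Rb_*\cO_B=\cO_{P^\circ}$, and the extension theorem gives
$$H^i(X^\circ,\cS')=H^i(P^\circ,\cS_P)^G=H^i(P,\cS_P)^G\qquad(i=0,1).$$
Under these identifications, $\cS'\to\cS'/\cS_0$ induces $r_0$ and $r_1$. By Lemma \ref{r} and the long exact sequence, $H^1(X^\circ,\cS_0)=0$. This proves the first assertion. The second follows because $H^1(X,\cS)\to H^1(X^\circ,\cS)$ is injective by the extension theorem.
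\end{proof}

\subsection{Hilbert schemes of points}

\begin{theorem}\label{hilb}
In case (H), $H^1(X,\cS)=0$.
\end{theorem}
\begin{proof}
The pullbacks of $\Omega_\Si$ and $\cA$ to $Z$ are $\Omega_Z$ and $\pr_1^*\End_0(T_S)$. Their sections extend to $\bar Z=S^{n-1}$. These sections vanish, since $S$ has no one-forms and $T_S$ is simple. By Lemma \ref{Q}, $H^1(D,\cQ)=0$, and Proposition \ref{injection} applies.
\end{proof}

\subsection{Generalized Kummer varieties}
We now consider case (K), with $W$ and $\fh$ as in the proof of Lemma \ref{r}. The invariants of $(12)$ and $G'$ in $\fh$ form a line. Hence $H^0(\Si,\Omega_\Si)=\pr_1^*W$. The bundle $N$ is trivial, so $H^0(\Si,\cA)\cong\mathfrak{sl}(W)$. Lemma \ref{Q} becomes
\begin{equation}\label{five}
0\to W\to H^1(D,\cQ)\to\mathfrak{sl}(W).
\end{equation}
We exclude the two ends of this sequence by different arguments.

\begin{lemma}\label{triple}
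A class $\xi\in H^1(X,\cS)$ whose image in $H^1(D,\cQ)$ lies in $W$ is zero.
\end{lemma}
\begin{proof}
We first describe the restriction of $\xi$ to $X^\circ$. We then show that a nonzero class of this form cannot extend across a triple point.

For $w\in W$, the one-form $\pr_1^*w+\pr_2^*w$ is invariant under $(12)$ and $G'$. In linear coordinates $x,y,z_j$ as above, it is a combination of the $dz_j$. It therefore descends to a holomorphic one-form $\theta_w$ near $D$. As $t$ ranges over local equations of $D$, the expressions
\begin{equation}\label{principal}
\frac{dt}{t}\,\theta_w
\end{equation}
define a global section of $\cS(D)/\cS$ on $X^\circ$. Let $\xi_w\in H^1(X^\circ,\cS)$ be its coboundary.

Along $D$, the class $\xi_w$ is represented by the cocycle $d\log(t_\alpha/t_{\alpha'})\,\theta_w$. The form $\theta_w$ restricts to $2\,\pr_1^*w$ on $D$, and $\cO(D)$ has degree $-2$ on the fibres of $p$. So the image of $\xi_w$ in $H^1(D,\cQ)$ is a fixed nonzero multiple of $w\in W$. By Proposition \ref{injection}, $\xi|_{X^\circ}=\xi_w$ for some $w$. It remains to show that $w=0$.

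Suppose that $w\neq0$. Choose a homomorphism $\phi:\bC\to S$ with $\phi^*w=dx$. Choose distinct points $c,c_4,\ldots,c_m\in S$ with $3c+c_4+\cdots+c_m=0$; for $m=3$, take $c=0$. Let $U$ be a small ball about the origin in the plane $x_1+x_2+x_3=0$, and put $M=U/\fS_3$. This is a smooth Stein surface parametrizing divisors of degree three on a disc. Embed the disc in $S$ by $c+\phi$ and add the points $c_4,\ldots,c_m$. We obtain a holomorphic map
$$f:M\to X,\qquad f(M\setminus\{0\})\subset X^\circ.$$
Near a nonzero point with $x_1=x_2$, a local equation of $D$ pulls back to a unit times $(x_1-x_2)^2$, and $\theta_w$ pulls back to $dx_1+dx_2$.

The class $f^*\xi\in H^1(M,\cS_M)$ is zero because $M$ is Stein. Hence $f^*\xi_w=0$ on $M\setminus\{0\}$. This means that the pullback of \eqref{principal} is the principal part of a meromorphic section of $\cS_M$ on $M\setminus\{0\}$. Let $\eta$ be the pullback of that section to $U\setminus\{0\}$. It is $\fS_3$-invariant and holomorphic away from the lines $x_i=x_j$. Near a point of the line $x_1=x_2$,
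$$\eta=2\,\frac{dx_1^2-dx_2^2}{x_1-x_2}+\eta',$$
where $dx_i^2$ means $(dx_i)^2$ and $\eta'$ is pulled back from a local holomorphic section of $\cS_M$. Along this line, the differential of $U\to M$ kills $v=\partial_1-\partial_2$. So $\eta'(v)=0$ there.

The quadratic differential
$$\zeta=\eta-2\sum_{i<j}\frac{dx_i^2-dx_j^2}{x_i-x_j}$$
is holomorphic on $U\setminus\{0\}$, and hence on $U$. But at the point $(x,x,-2x)$,
$$\zeta(v)=-\frac{2}{x_1-x_3}-\frac{2}{x_2-x_3}=-\frac{4}{3x}.$$
This is unbounded as $x\to0$, a contradiction.
\end{proof}

Let $C=\bC/\bZ[i]$.

\begin{theorem}\label{kum}
In case (K) with $S=C\times C$, we have $H^1(X,\cS)=0$.
\end{theorem}
\begin{proof}
The matrices
$$\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
generate a quaternion group $Q_8$ of automorphisms of $S$ with determinant one. This group acts on $X$ and preserves $\si$. So it preserves the pairing of Corollary \ref{pairing}. The map of Proposition \ref{injection} and the sequence \eqref{five} are equivariant.

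The representation $W$ is irreducible of dimension two. The representation $\mathfrak{sl}(W)$ is the sum of the three distinct characters of order two. Each such character $\chi$ therefore occurs at most once in $H^1(X,\cS)$. Since $\chi$ is self-dual, the pairing is nondegenerate on the $\chi$-isotypic part. As the pairing is skew, that part has even dimension, and so it is zero.

Consequently $H^1(X,\cS)\to\mathfrak{sl}(W)$ is the zero map. The theorem follows from \eqref{five} and Lemma \ref{triple}.
\end{proof}

\section{O'Grady's manifolds}\label{s:4}

\subsection{The exceptional divisor}
We recall the constructions of \cite{OG1, OG2}; see also \cite{LS}. In each case, $X$ is a symplectic resolution of a space $M$ of semistable sheaves of rank two, taken with respect to a generic polarization.

\begin{enumerate}
\item[(10)] $S$ is a projective K3 surface, and $M$ is the moduli space of sheaves with $c_1=0$ and $c_2=4$. Put $\bar\Si=S^{[2]}\times S^{[2]}$, and let $\iota$ exchange the factors. To a point $(Y,Y')\in\bar\Si$ we attach the sheaves $F=I_Y$ and $F'=I_{Y'}$.

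\item[(6)] $S$ is a general principally polarized abelian surface, with dual $\hat S$. The space $M$ is the Albanese fibre over zero in the moduli space of sheaves with $c_1=0$ and $c_2=2$. Put $\bar\Si=S\times\hat S$, and let $\iota=-1$. To a point $(x,L)\in\bar\Si$ we attach $F=I_x\otimes L$ and $F'=I_{-x}\otimes L^{-1}$.
\end{enumerate}

In both cases, the singular locus of $M$ is $\bar\Si/\iota$ and parametrizes the sheaves $F\oplus F'$. The fixed locus of $\iota$ has codimension $4$ in $\bar\Si$. Let $\tilde\Si$ be its complement, where $F\not\cong F'$, and put $\Si=\tilde\Si/\iota$. The spaces $\Ext^1(F,F')$ form a vector bundle $\cN$ of rank two on $\tilde\Si$. Its dual has fibres $\Ext^1(F',F)$.

Along $\Si$, the space $M$ has a transversal $A_1$ singularity, and $X\to M$ is the blow-up of $\Si$. The pullback of the normal cone to $\tilde\Si$ is
$$\{(e,e')\in\cN\oplus\cN^\vee:\langle e,e'\rangle=0\}/\!\!/\bC^\times,$$
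where $\bC^\times$ acts with weights $1$ and $-1$. The map $(e,e')\mapsto e\otimes e'$ identifies this with the nilpotent cone in $\End_0(\cN)$. Thus the preimage of $\Si$ in $X$ is a ruled hypersurface $p:D\to\Si$, and its pullback to $\tilde\Si$ is $\bP(\cN)$.

\subsection{Endomorphisms of the extension bundle}

\begin{lemma}\label{simple}
Let $\bar B$ be a connected compact complex manifold. Let $B'\subset B\subset\bar B$ be open subsets whose complements are analytic of codimension at least two. Let $\cL,\cL'$ be line bundles on $\bar B$ with
$$\Hom(\cL,\cL')=\Hom(\cL',\cL)=0.$$
Let $\cN$ be a rank two bundle on $B$, with a map $j:\cL|_B\to\cN$. Suppose that $j$ vanishes at some point of $B$, and that over $B'$ it is the inclusion of a subbundle with quotient $\cL'$. Then every endomorphism of $\cN$ is a constant scalar.
\end{lemma}
\begin{proof}
Let $\varphi$ be an endomorphism. We work over $B'$, noting that maps between $\cL$ and $\cL'$ extend to $\bar B$ and that functions are constant. Since $\Hom(\cL,\cL')=0$, the map $\varphi$ preserves $\cL$. It acts on $\cL$ and $\cL'$ by constants $a$ and $a'$.

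If $a\neq a'$, then $(\varphi-a')/(a-a')$ gives a left inverse of $j$ over $B'$. It extends to a left inverse over $B$, which is impossible because $j$ has a zero. So $a=a'$. Then $\varphi-a$ comes from $\Hom(\cL',\cL)=0$.
\end{proof}

\begin{prop}\label{no fields}
In both cases, $H^0(\tilde\Si,\End_0(\cN))=0$.
\end{prop}
\begin{proof}
\emph{Case (10).} It is enough to prove the vanishing on each slice $B=\{Y\}\times(S^{[2]}\setminus\{Y\})$. For $Y'\neq Y$ we have $\Hom(I_Y,I_{Y'})=\Ext^2(I_Y,I_{Y'})=0$. This gives an exact sequence
\begin{multline*}
0\to\Ext^1(\cO_Y,I_{Y'})\to H^1(I_{Y'})\xrightarrow{\ j\ }\Ext^1(I_Y,I_{Y'})\\
\to\Ext^2(\cO_Y,I_{Y'})\to H^2(I_{Y'})\to0.
\end{multline*}
The lines $H^1(I_{Y'})=H^0(\cO_{Y'})/\bC$ form the line bundle $\cL=\cO(-\delta)$ on $\bar B=S^{[2]}$. Here $2\delta$ is the class of the Hilbert--Chow exceptional divisor.

Let $B'$ be the set of $Y'$ disjoint from $Y$. Over $B'$, the first term is zero, and the last map is the constant map $\Ext^2(\cO_Y,\cO_S)\to H^2(\cO_S)$. So $j$ has quotient $\cL'=\cO$ there. If $Y'$ meets $Y$, the first term is $\Hom(\cO_Y,\cO_{Y'})\neq0$, and $j$ vanishes.

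The linear system $|2\delta|$ consists of a single divisor, which is reduced and nonzero. Hence neither $\delta$ nor $-\delta$ is effective, and Lemma \ref{simple} applies.

\emph{Case (6).} Take $\bar B=S\times\hat S$. Let $B$ be the set where $L^2\not\cong\cO_S$, and let $B'\subset B$ be the set where also $2x\neq0$. For $(x,L)\in B$, the bundle $L^{-2}$ has no cohomology. With $J=I_{-x}\otimes L^{-2}$, we get an exact sequence
$$0\to\Ext^1(\cO_x,J)\to H^1(J)\xrightarrow{\ j\ }\Ext^1(I_x,J)\to\Ext^2(\cO_x,J)\to0.$$
Let $\cP$ be the normalized Poincar\'e bundle. The lines $H^1(J)=L^{-2}|_{-x}$ form $\cL=\cP^2$. Over $B'$, the first term is zero and the last terms form $\cL'=\cP^{-2}$. If $2x=0$, the first term is nonzero, and $j$ vanishes.

The bundles $\cP^{\pm4}$ have no sections, since they have none on a general slice $S\times\{L\}$. Lemma \ref{simple} applies again.
\end{proof}

\subsection{Vanishing}

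\begin{theorem}\label{og}
In cases (10) and (6), $H^1(X,\cS)=0$.
\end{theorem}
\begin{proof}
We verify the hypotheses of Proposition \ref{criterion}. Proposition \ref{no fields} gives $H^0(\Si,\cA)=0$. By the extension theorem, the other three groups in (a) and (b) are the $\iota$-invariant parts of
\begin{equation}\label{three}
H^0(\bar\Si,\Omega_{\bar\Si}),\qquad H^1(\bar\Si,\cO_{\bar\Si}),\qquad H^1(\bar\Si,\cS_{\bar\Si}).
\end{equation}
In case (10), the manifold $S^{[2]}$ has $H^0(\Omega)=H^1(\cO)=0$, and it has $H^1(\Sym^2\Omega)=0$ by Theorem \ref{hilb}. So the groups \eqref{three} vanish by the K\"unneth formula. In case (6), $\bar\Si$ is a torus and $\iota$ acts by $-1$ on each of the groups \eqref{three}.

For (c), the pullback of $\tau$ to $\tilde\Si$ extends to a nonzero holomorphic two-form on the projective manifold $\bar\Si$. Its conjugate has nonzero class in $H^2(\bar\Si,\cO)$ by Hodge theory. By the extension theorem, this class stays nonzero on $\tilde\Si$. Hence $\bar\tau$ has nonzero class on $\Si$.
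\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rigid}]
Theorems \ref{hilb}, \ref{kum} and \ref{og} give the vanishing for one manifold of each type. Proposition \ref{twistor} extends it to the whole deformation type. Theorem \ref{rigid} then follows from \eqref{split} and $b_3=0$.
\end{proof}

\section{Obstructions}\label{s:5}

\subsection{The Yoneda square}
Let $X$ be of type $\Kum_n$, $n\geq2$. By Theorem \ref{main}, $\Ext^1(T_X,T_X)=H^{2,1}(X)$. We will show that the map $\mu_X$ of \eqref{mu} is injective. Because of the symmetry in Proposition \ref{twistor}, one nonzero square is enough. We find it as Bottini \cite{Bo} does for $n=2$, by restricting to an abelian variety that avoids the exceptional divisor.

\begin{lemma}\label{one square}
If $X$ is the generalized Kummer variety of $S=C\times C$, then $\mu_X\neq0$.
\end{lemma}
\begin{proof}
We use the notation of Section \ref{s:3}. Let $z$ be the coordinate on the first factor of $S$, and let $\si_S$ be a symplectic form on $S$. Normalize $\si$ to correspond to $\sum_j\pr_j^*\si_S$. The form
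\begin{equation}\label{gamma}
\sum_{j=1}^m\pr_j^*(d\bar z\wedge\si_S)
\end{equation}
defines a class in $H^3(P,\bC)^G=H^3(P/G,\bC)$. Let $\gamma\in H^{2,1}(X)$ be its pullback.

Choose a smooth projective modification $\tilde P\to P$ that maps to $X$ and is an isomorphism over the locus where $G$ acts freely. The pullbacks of $\gamma$ and \eqref{gamma} agree in $H^3(\tilde P,\bC)$, hence in $H^1(\tilde P,\Omega^2)$. So they agree as Dolbeault classes on the free locus, where the map to $X$ is \'etale.

Choose distinct points $c_1,\ldots,c_m\in C$ with sum zero. The abelian variety
$$Y=\Bigl\{\bigl((z_1,c_1),\ldots,(z_m,c_m)\bigr):\sum z_j=0\Bigr\}\subset P$$
lies in the free locus. The pullback of $T_X$ to $Y$ is trivial with fibre $\fh\otimes T_0S$, and $H^q(Y,\cO_Y)=\Lambda^q\fh^\vee$.

By \eqref{gamma}, the pullback of $\gamma$ to $\fh^\vee\otimes\End(\fh\otimes T_0S)$ is, up to sign, the map $a\mapsto A_a\otimes1$, where
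$$A_a(x)=(a_1x_1,\ldots,a_mx_m)-\frac{\langle a,x\rangle}{m}(1,\ldots,1),\qquad a,x\in\fh.$$
Here $\langle a,x\rangle=\sum a_jx_j$. The pullback of the Yoneda square of $\gamma$ is the alternating map
$$(a,a')\longmapsto[A_a,A_{a'}]\otimes1,\qquad [A_a,A_{a'}](x)=\frac{\langle a,x\rangle a'-\langle a',x\rangle a}{m}.$$
It is nonzero because $\dim\fh=n\geq2$.
\end{proof}

\begin{prop}\label{injective}
For every $X$ of type $\Kum_n$ with $n\geq2$, the map $\mu_X$ is injective.
\end{prop}
\begin{proof}
Since $b_2=7$, we have $\fg_\bC=\mathfrak{so}_7$. The only representations of $\mathfrak{so}_7$ of dimension eight are the spin representation and sums of trivial and standard ones. The element of $\fg$ acting by $i(p-q)$ has no kernel on $H^3(X,\bC)$, so $H^3(X,\bC)$ is the spin representation.

It follows that $H^{2,1}(X)$ is the spin representation of $\Lambda^2H^{1,1}(X)=\mathfrak{so}_5$. This is the standard representation of $\mathfrak{sp}_4$, and its symmetric square is irreducible. By Proposition \ref{twistor}, $\mu_X$ is either zero or injective, and the answer is the same throughout the deformation type. Lemma \ref{one square} excludes the first possibility.
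\end{proof}

\begin{proof}[Proof of Theorem \ref{fat}]
The Kuranishi space is the zero scheme of a holomorphic germ
$$\kappa:\bigl(\Ext^1(T_X,T_X),0\bigr)\to\Ext^2(T_X,T_X).$$
This germ has no linear term, and its quadratic term is the Yoneda square. The source has dimension four. Let $\mathfrak m$ be the maximal ideal at the origin, and let $I\subset\mathfrak m^2$ be the ideal generated by the components of $\kappa$. Proposition \ref{injective} says that the quadratic terms of these components span $\mathfrak m^2/\mathfrak m^3$. By Nakayama's lemma, $I=\mathfrak m^2$.
\end{proof}

\subsection{Closing remarks}
Formula \eqref{twice} explains the difference between a K3 surface and its Hilbert schemes. The $90$ first-order deformations of $T_S$ do give deformations of the tangent bundle of the orbifold $[S^n/\fS_n]$. Each nonzero one deforms the normal bundle of the diagonal nontrivially, and for this reason it does not pass to the resolution.

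Theorem \ref{main} does not hold for all symmetric powers. The Atiyah class of $T_X$ is a nonzero element of $H^1(X,\Sym^3\Omega_X)$.

We do not know whether $H^1(X,\Sym^2\Omega_X)$ vanishes for every hyperk\"ahler manifold of dimension at least four. Sections \ref{s:1} and \ref{s:2} apply to any deformation type, but the remaining arguments use the constructions of Beauville and O'Grady.

\end{document}
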